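\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\1{\mathbf{1}}
\def\K{\mathbb{K}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\Cc{\mathcal{C}}
\def\Ec{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Lc{\mathcal{L}}
\def\Nc{\mathcal{N}}
\def\Oc{\mathcal{O}}
\def\Pc{\mathcal{P}}
\def\Wc{\mathcal{W}}
\def\bz{\mathbf{z}}
\def\by{\mathbf{y}}
\def\bY{\mathbf{Y}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\TV{\mathrm{TV}}

\title{Sharp Propagation of Chaos\\ for McKean--Vlasov Branching Diffusion Processes}
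\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We quantify propagation of chaos for the path-dependent McKean--Vlasov branching diffusions of Claisse, Kang and Tan.
In the strong formulation, with Lipschitz coefficients, we obtain pathwise convergence and a bound on its speed.
Our main result concerns the weak formulation, with interaction through the drift and the branching rates.
We show that $k$ out of $n$ interacting trees are within $O(k/n)$ of $k$ independent McKean--Vlasov trees, in total variation on the path space, and that this order is optimal for all $k\le n$.
The interaction is only measurable in the path of the particle, and has one Lipschitz linear derivative in the measure.
The death rate may be unbounded, and the progeny needs four moments.
\end{abstract}

\section{Introduction}

Propagation of chaos means that, among $n$ particles in mean-field interaction, any $k$ behave for large $n$ like independent solutions of a McKean--Vlasov stochastic differential equation (SDE), see Sznitman \cite{Szn}.
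When the interaction acts on the drift, a bound on the relative entropy of the whole system gives an error of order $\sqrt{k/n}$ in total variation, see Jabin and Wang \cite{JW} and Jabir \cite{Jab}.
Entropy methods for jump processes are developed by Lim and Zhang \cite{LZ}.
Lacker \cite{Lac23} discovered that the true order is $k/n$ for pairwise interacting diffusions.
Arnese and Lacker \cite{AL} recently extended this to Markovian drifts which are nonlinear in the measure and have six bounded derivatives.

\vspace{0.5em}

Less is known when the particles die and reproduce.
Fontbona and M\'el\'eard \cite{FM15} identified the limit of birth-death diffusions with convolution interaction.
For spatially constant logistic branching, Fontbona and Mu\~noz-Hern\'andez \cite{FMH} obtained a dimension-dependent rate for the time marginals.
Claisse, Kang and Tan \cite{CKT} introduced a general path-dependent model, in which $n$ genealogical trees interact through their empirical measure.
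They proved strong well-posedness for bounded Lipschitz coefficients and, for bounded continuous coefficients, weak convergence along subsequences, without rate.
For smooth Markovian coefficients and a uniformly elliptic diffusion, Cao, Ren and Tan \cite{CRT} then showed that smooth functionals of the population at a fixed time have a bias $O(1/n)$.
See also Chen, Ji and Zhou \cite{CJZ} on mean-field branching SDEs.

\vspace{0.5em}

We work in the framework of \cite{CKT}.
Let $Z^1,\dots,Z^n$ be the interacting trees and $\mu$ the law of the McKean--Vlasov tree.
Our main result, Theorem~\ref{thm:main}, is the optimal estimate
\begin{equation}\label{eq:intro}
 \big\|\Lc(Z^1,\dots,Z^k)-\mu^{\otimes k}\big\|_{\TV}\le C\,\frac kn,\qquad 1\le k\le n .
\end{equation}
It controls every bounded measurable functional of the genealogies and the trajectories.
The interaction may be path-dependent and discontinuous in space, the diffusion may be degenerate, and logistic competition is allowed.
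Under the same assumptions we prove weak well-posedness, and a bias $O(1/n)$ for path-dependent functionals with no spatial regularity.
To our knowledge, \eqref{eq:intro} is the first sharp local estimate for interacting branching diffusions, and at this level of regularity it is new even without branching.

The estimate fails in general if the diffusion coefficient depends on the measure.
That case is covered by Theorem~\ref{thm:strong}.
Under the Lipschitz and continuity assumptions of \cite{CKT}, it turns their convergence in law into pathwise convergence, and it bounds the error when second moments are finite.

\vspace{0.5em}

The entropy hierarchy of \cite{Lac23,AL} rests on a transport inequality.
This is not available here, since the size of a tree is not sub-Gaussian even for binary branching.
We use instead a cavity argument, in the spirit of spin glass theory \cite{Tal}.
We switch off the interaction felt by $k$ trees through a partial Girsanov transform, a device used by Jabir, Talay and Toma\v sevi\'c \cite{JTT} for qualitative purposes, and we expand its density to first order.
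The remainder is of the size of a relative entropy, which is $O(k/n)$.
The first-order term is governed by the mean response of the other trees to the $k$ frozen ones.
The key step, Proposition~\ref{prop:response}, bounds this response for all frozen configurations at once, by a single Gr\"onwall inequality.

\vspace{0.5em}

Section~\ref{sec:main} describes the model and states the results.
The pathwise estimate is proved in Section~\ref{sec:strong} and the main theorem in Section~\ref{sec:weak}.
Appendix~\ref{sec:app} contains the lower bounds.

\paragraph{Notations}
The horizon $T>0$ and the dimension $d\ge1$ are fixed.

\vspace{0.5em}

\noindent $\mathrm{(i)}$ We write $\<m,f\>=\int f\,dm$ and $\|m-m'\|_{\TV}=\sup_{|f|\le1}|\<m-m',f\>|$.
For $x\in\Cc^d:=C([0,T],\R^d)$, let $|x|_t=\sup_{s\le t}|x_s|$.

\vspace{0.5em}

\noindent $\mathrm{(ii)}$ Particles are labelled by the set $\K$ of finite words of positive integers, the children of $v$ being $v1,v2,\dots$
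As in \cite{CKT}, $E$ is the set of measures $e=\sum_{v\in K}\delta_{(v,x^v)}$ on $\K\times\R^d$, where $K$ is finite and no label in $K$ is an ancestor of another.
Its metric is
$$
 d_E(e,\bar e)=\sum_{v\in K\cap\bar K}|x^v-\bar x^v|\wedge1+\#(K\triangle\bar K).
$$
A \emph{tree} is a c\`adl\`ag path $z:[0,T]\to E$ with finitely many jumps, each of which replaces one particle $v$ by $\ell\ge0$ children $v1,\dots,v\ell$ at the same position.
The set $\T$ of trees carries the Skorokhod topology, and $(\Fc_t)$ is the canonical filtration of $\T$ or of its powers.
We denote by $K_t(z)$ the set of labels alive at time $t$, and by $x^v$ the path followed by $v$ and, before its birth, by its ancestors.
The size of a tree is measured by
$$
 N_t(z):=1+\#\bigcup_{s\le t}K_s(z).
$$
For a random tree $Z^i$ we write $K^i_t$, $X^{i,v}$ and $N^i_t$.

\vspace{0.5em}

\noindent $\mathrm{(iii)}$ Let $\Pc_1$ be the set of probability measures $m$ on $\T$ with $\<m,N_T\><\infty$.
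We denote by $m_t$ (resp.\ $m_{t-}$) the law under $m$ of the tree stopped at $t$ (resp.\ just before $t$).
Let $d_t(z,z')=\sup_{s\le t}d_E(z_s,z'_s)$, which is at most $N_t(z)+N_t(z')$, and let $\Wc_t(m,m')$ be the infimum of $\E[d_t(Z,Z')]$ over the couplings of $m$ and $m'$.
We also use the weighted total variation
$$
 \|m-m'\|_t:=\sup\big\{|\<m-m',f\>|:\ f\text{ is $\Fc_t$-measurable},\ |f|\le N_t\big\}.
$$
Finally, $H_t(\P\,|\,\Q)$ is the relative entropy of the restrictions to $\Fc_t$.

\section{Main Results}\label{sec:main}

\subsection{McKean--Vlasov Branching Diffusion}

The data are an initial law $m_0$ on $E$, and Borel functions $b,\sigma,\gamma,(p_\ell)_{\ell\ge0}$ of $(t,x,m)\in[0,T]\times\Cc^d\times\Pc_1$ which depend only on $(t,x_{t\wedge\cdot},m_t)$.
They take values respectively in $\R^d$, $\R^{d\times d}$, $\R_+$ and the probability vectors.
We set $q_\ell:=\gamma p_\ell$.

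Consider a filtered probability space carrying independent Brownian motions $(W^v)_{v\in\K}$ and Poisson random measures $(Q^v)_{v\in\K}$ on $[0,T]\times\R_+\times[0,1]$ with Lebesgue intensity.
An \emph{environment} is a possibly random $m\in\Pc_1$ such that $(m_t)$ is adapted.
An adapted tree $Z$ \emph{evolves in the environment $m$} if each living particle $v$ moves according to
$$
 dX^v_t=b(t,X^v,m)\,dt+\sigma(t,X^v,m)\,dW^v_t
$$
and branches as follows.
It dies at the first atom $(t,u_1,u_2)$ of $Q^v$ after its birth such that $u_1\le\gamma(t,X^v,m_{t-})$.
It then leaves $\ell$ children, where $\sum_{j<\ell}p_j\le u_2<\sum_{j\le\ell}p_j$ and the $p_j$ are evaluated at $(t,X^v,m_{t-})$.
Thus $q_\ell$ is the rate at which a particle is replaced by $\ell$ children.

\begin{definition}
$\mathrm{(i)}$ A McKean--Vlasov branching diffusion is a tree $Z$, with $Z_0\sim m_0$, which evolves in the environment $\mu=\Lc(Z)\in\Pc_1$.

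\noindent $\mathrm{(ii)}$ An $n$-interacting branching diffusion is a family of trees $Z^1,\dots,Z^n$, with independent initial states of law $m_0$ and independent noises $(W^{i,v},Q^{i,v})_{v\in\K}$, each of which evolves in the environment $\mu^n:=\frac1n\sum_{i=1}^n\delta_{Z^i}$.

In both cases the probability space is part of the solution.
\end{definition}

\subsection{Strong Solution and Pathwise Convergence}

We begin with Assumptions 2.1 and 2.2 of \cite{CKT}.

\begin{assumption}\label{A:lip}
The functions $b,\sigma,\gamma$ and $\sum_\ell\ell p_\ell$ are bounded, and $\#K_0$ is integrable under $m_0$.
For each $t$, the functions $(b,\sigma,\gamma)$ and $p_\ell$ are Lipschitz in $(x,m)$ with respect to $|x-x'|_t\wedge1+\Wc_t(m,m')$.
Their Lipschitz constants $C_*$ and $C_\ell$ do not depend on $t$, and $\sum_\ell\ell C_\ell<\infty$.
\end{assumption}

Under this assumption there is a unique strong McKean--Vlasov branching diffusion \cite[Theorem 2.3]{CKT}.
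Let $\mu$ be its law.
Given an $n$-interacting branching diffusion, let $\bar Z^i$ evolve in the environment $\mu$, with the same initial state and noise as $Z^i$.
The $\bar Z^i$ are independent with law $\mu$, and we call $\bar\mu^n$ their empirical measure.
Write $c=(b,\sigma,\gamma,(p_\ell)_{\ell\ge1})$, with the norm $|c|=|b|+|\sigma|+|\gamma|+\sum_\ell\ell|p_\ell|$, and define the sampling bias
$$
 \mathfrak b_n:=\sup_{t,x}\big|\E[c(t,x,\bar\mu^n)]-c(t,x,\mu)\big| .
$$

\begin{theorem}\label{thm:strong}
Let Assumption \ref{A:lip} hold, and consider any sequence of $n$-interacting branching diffusions.

\noindent $\mathrm{(i)}$ If the coefficients are continuous in $m$ for the weak topology, then $\frac1n\sum_i\E[d_T(Z^i,\bar Z^i)]\to0$.

\noindent $\mathrm{(ii)}$ If $\sum_\ell\ell^2p_\ell$ is bounded and $\#K_0$ is square integrable, then, with $C$ independent of $n$,
$$
 \frac1n\sum_{i=1}^n\E\big[d_T(Z^i,\bar Z^i)\big]\le C\big(n^{-1/2}+\mathfrak b_n\big).
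$$
\end{theorem}

The proof is given in Section~\ref{sec:proof_strong}.

\begin{remark}
$\mathrm{(i)}$ In the setting of Theorem \ref{thm:strong}(ii), we have $\mathfrak b_n=O(n^{-1/2})$ if $c$ is a uniformly Lipschitz function of finitely many integrals $\<m,f(t,x,\cdot)\>$ with $|f|\le N_t$.
The resulting rate $n^{-1/2}$ is optimal, see Appendix~\ref{sec:app}.

\vspace{0.5em}

\noindent $\mathrm{(ii)}$ Assumption \ref{A:lip} alone does not imply convergence, so $\mathfrak b_n$ cannot be dropped.
Take $d=1$, $\sigma=0$, one ancestor at the origin and binary branching at rate one.
Let $b(t,x,m)$ be the total mass of the atoms in $[0,t]$ of the law of the first branching time under $m$.
If two trees have different first branching times, one of which is at most $t$, then $d_t\ge1$.
Hence $b$ is $1$-Lipschitz for $\Wc_t$.
However $b(t,x,\mu)=0$, while $b(t,x,\mu^n)\to1-e^{-t}$.
\end{remark}

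\subsection{Weak Solution and Sharp Propagation of Chaos}

We now drop all continuity of the interaction in $x$, and ask for a Lipschitz derivative in $m$.

\begin{definition}\label{def:reg}
Let $\Oc\subset\Pc_1$ be convex.
A Borel function $G:\Oc\to\R$ is $(t,\kappa)$-regular on $\Oc$ if $|G|\le\kappa$ and there is a Borel function $\delta G:\Oc\times\T\to\R$, $\Fc_t$-measurable in its second variable, such that for all $m,m'\in\Oc$ and $z\in\T$,
\begin{gather*}
 G(m')-G(m)=\int_0^1\big\<m'-m,\ \delta G(m+u(m'-m),\cdot)\big\>\,du,\\
 |\delta G(m,z)|\le\kappa N_t(z),\qquad |\delta G(m,z)-\delta G(m',z)|\le\kappa N_t(z)\,\|m-m'\|_t .
\end{gather*}
When $\Oc$ is not mentioned, it is $\Pc_1$.
\end{definition}

\begin{assumption}\label{A:weak}
$\mathrm{(i)}$ The function $\sigma$ does not depend on $m$, and
$$
 b(t,x,m)=b^0(t,x)+\sigma(t,x)\beta(t,x,m),\qquad q_\ell(t,x,m)=q^0_\ell(t,x)\,r_\ell(t,x,m),
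$$
where all functions are Borel and non-anticipative.
The functions $b^0,\sigma$ are bounded at $x=0$ and Lipschitz in $x$ for $|\cdot|_t$, uniformly in $t$.

\vspace{0.5em}

\noindent $\mathrm{(ii)}$ For every $R\ge1$ there is $\kappa_R$ such that, for all $(t,x,\ell)$, the function $r_\ell(t,x,\cdot)$ and the components of $\beta(t,x,\cdot)$ are $(t,\kappa_R)$-regular on $\{m:\<m,N_t\>\le R\}$, and $r_\ell(t,x,\cdot)\ge1/\kappa_R$ on this set.

\vspace{0.5em}

\noindent $\mathrm{(iii)}$ The functions $\sum_\ell(1+\ell^4)q^0_\ell$ and $\sum_\ell\ell^4q_\ell$, and the fourth moment of $\#K_0$ under $m_0$, are bounded by a constant $\Lambda$.
\end{assumption}

\begin{remark}
The regularity required in $\mathrm{(ii)}$ holds for
$$
 m\longmapsto\Psi\Big(t,x,\int_{\T}\sum_{v\in K_t(z)}\varphi\big(t,x_{t\wedge\cdot},x^v_{t\wedge\cdot}\big)\,m(dz)\Big),
$$
where $\varphi$ is any bounded Borel function with values in $\R^j$, and $\Psi(t,x,\cdot)$ is bounded in $C^{1,1}$ on each ball, uniformly in $(t,x)$.
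An example is the local competition mechanism of Fournier and M\'el\'eard \cite{FM04},
$$
 q_2=\alpha_2(x_t),\qquad q_0=\alpha_0(x_t)+\int_\T\sum_{v\in K_t(z)}\varphi(x_t,x^v_t)\,m(dz),
$$
with $\alpha_0,\alpha_2,\varphi\ge0$ bounded Borel and $\inf\alpha_0>0$.
Here the death rate is unbounded, which is excluded in \cite{CKT,CRT}.
\end{remark}

\begin{theorem}\label{thm:main}
Let Assumption \ref{A:weak} hold.

\noindent $\mathrm{(i)}$ There exists a McKean--Vlasov branching diffusion, and its law $\mu$ is unique.
For each $n$, there exists an $n$-interacting branching diffusion, and its law is unique.

\noindent $\mathrm{(ii)}$ There is a constant $C$, depending only on $T$, $d$, $\Lambda$ and $(\kappa_R)$, such that
$$
 \big\|\Lc(Z^1,\dots,Z^k)-\mu^{\otimes k}\big\|_{\TV}\le C\,\frac kn\qquad\text{for all }1\le k\le n .
$$

\noindent $\mathrm{(iii)}$ For every $(T,\kappa)$-regular $G$, we have $|\E[G(\mu^n)]-G(\mu)|\le C\kappa/n$.
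\end{theorem}

Section~\ref{sec:weak} is devoted to the proof.
The next result, proved in Appendix~\ref{sec:app}, shows that neither the rate nor the order of differentiability can be improved.

\begin{proposition}\label{prop:lower}
$\mathrm{(i)}$ There are data satisfying Assumption \ref{A:weak} for which the distance in Theorem \ref{thm:main}(ii) is at least $k/(5n)$ for all $1\le k\le n$.

\noindent $\mathrm{(ii)}$ Let $\alpha\in(0,1)$. If $\|m-m'\|_t$ is replaced by $\|m-m'\|_t^\alpha$ in Definition \ref{def:reg}, then $\|\Lc(Z^1)-\mu\|_{\TV}$ can be bounded below by a positive multiple of $n^{-(1+\alpha)/2}$.

\noindent $\mathrm{(iii)}$ If $\#K_0$ is allowed to have infinite variance, then $n\|\Lc(Z^1)-\mu\|_{\TV}$ can tend to infinity.
\end{proposition}

\begin{remark}
$\mathrm{(i)}$ We do not identify the least sufficient moment, which lies between two and four.

\vspace{0.5em}

\noindent $\mathrm{(ii)}$ Without branching, Theorem \ref{thm:main} gives the rate $k/n$ for every bounded path-dependent $\beta$ with two bounded linear derivatives in $m$, whereas \cite{AL} uses six derivatives in space and measure.
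On the other hand, \cite{AL} allows drifts of linear growth and also bounds the relative entropy.

\vspace{0.5em}

\noindent $\mathrm{(iii)}$ Compared with the bias estimate of \cite{CRT}, Theorem \ref{thm:main}(iii) needs no Markov property, ellipticity, initial density or spatial smoothness of the interaction.
It does not contain that result, in which $\sigma$ may depend on the measure and the conditions on the branching mechanism and on the moments are different.
\end{remark}

\section{Strong Formulation and Pathwise Convergence}\label{sec:strong}

From now on, $C$ denotes a constant which depends only on the data and may change from line to line.

\subsection{Technical Lemmas}

The first lemma is used in both formulations.

\begin{lemma}\label{lem:moment}
Let $p\in\{1,2,4\}$.
Let $(Z^i)_{i\in I}$, with $\#I\le n$, be adapted trees with independent initial states such that $\E[(\#K^i_0)^p]\le\Lambda$.
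Assume that no two particles branch simultaneously, and that each living particle is replaced by $\ell$ children at a predictable rate $q_\ell$ satisfying $\sum_\ell\ell^pq_\ell\le\Lambda$.

\noindent $\mathrm{(i)}$ The process $e^{-Ct}(N^i_t)^p$ is a supermartingale.

\noindent $\mathrm{(ii)}$ Let $p=4$ and $A_t:=\frac1n\sum_{i\in I}(N^i_t)^2$. There is $R\ge1$ such that $\E[N^i_T]\le R$ and
$$
 \E\big[A_T\1_{A_T>R}\big]\le C/n .
$$
The constants $C$ and $R$ depend only on $\Lambda$ and $T$.
\end{lemma}

\begin{proof}
We have $\#K^i_t\le N^i_t$, and $(N+\ell)^j-N^j\le2^jN^{j-1}\ell^j$ for integers $N\ge1$, $\ell\ge0$.
So, for $j\le p$, the compensator of $(N^i)^j$ has a density bounded by $C(N^i)^j$.
Localization and Fatou's lemma give (i).

For (ii), we get $A_t\le A_0+C\int_0^tA_s\,ds+M_t$, where $nM$ is the sum over $i$ of the compensated jumps of $(N^i)^2$.
These martingales are orthogonal, and their predictable brackets have densities bounded by $C(N^i)^3$.
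By (i), Doob's inequality and the independence of the initial states, the variable $Y:=|A_0-\E[A_0]|+\sup_t|M_t|$ satisfies $\E[Y^2]\le C/n$.
Gr\"onwall's lemma yields $A_T\le C_0(1+Y)$.
If $R\ge2C_0$, then $A_T>R$ implies $Y>1$, and so $A_T\le2C_0Y^2$.
By (i), we can enlarge $R$ so that $\E[N^i_T]\le R$.
\end{proof}

Let Assumption \ref{A:lip} hold for the rest of this section.
We adapt the stability estimate \cite[Lemma 3.2]{CKT} to random environments.
Let $Z$ and $\bar Z$ evolve in environments $m$ and $\mu$, with the same initial state and noise.
Call a label \emph{paired} at time $t$ if it is alive in both trees, and if it and all its ancestors have the same birth times in both trees.
Let $P_t$ be the set of such labels, and define, with $\sup\emptyset=0$,
\begin{gather*}
 \delta^v_t:=\sup\big\{|X^v-\bar X^v|_s\wedge1:\ s\le t,\ v\in P_s\big\},\\
 V_t:=\#\bigcup_{s\le t}(K_s\setminus P_s)+\#\bigcup_{s\le t}(\bar K_s\setminus P_s),
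 \qquad D_t:=V_t+\sum_{v\in\K}\delta^v_t .
\end{gather*}
The process $D$ is nondecreasing, starts from zero, and satisfies
\begin{equation}\label{eq:D}
 d_t(Z,\bar Z)\le D_t\le N_t+2\bar N_t,\qquad N_t\le\bar N_t+D_t .
\end{equation}

\begin{lemma}\label{lem:compare}
Let $h^v_u:=\1_{v\in P_u}|c(u,X^v,m)-c(u,\bar X^v,\mu)|$. For stopping times $\tau_1\le\tau_2\le T$,
$$
 \E[D_{\tau_2}-D_{\tau_1}]\le C\,\E\Big[\int_{\tau_1}^{\tau_2}D_u\,du\Big]+C\,\E\Big[\sum_{v\in\K}\Big(\int_{\tau_1}^{\tau_2}(h^v_u)^2du\Big)^{1/2}\Big].
$$
\end{lemma}

\begin{proof}
There are four ways in which $D$ can increase.

(a) An unpaired particle branches.
Its children are unpaired, and they increase $V$ at a mean total rate at most $CV_u$.

(b) A paired particle $v$ branches in one tree only, with $\ell$ children.
Then $V$ increases by $\ell+1$.
This happens at a rate equal to the difference of the two death rates, so the mean rate of increase is at most $Ch^v_u$.

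(c) A paired particle $v$ branches in both trees, with $\ell$ and $\bar\ell$ children.
Then $D$ increases by $|\ell-\bar\ell|+(\ell\wedge\bar\ell)\delta^v_u$.
Let $p,\bar p$ be the two progeny laws.
As in \cite[Lemma 3.3]{CKT}, the mean of $|\ell-\bar\ell|$ is $\sum_j|\sum_{i>j}(p_i-\bar p_i)|\le\sum_ii|p_i-\bar p_i|$.
So the mean rate of increase is at most $C(h^v_u+\delta^v_u)$.

(d) A paired particle $v$ moves.
Over $[\tau_1,\tau_2]$, this increases $\delta^v$ by at most
$$
 \sup_{\tau_1\le t\le\tau_2}\Big|\int_{\tau_1}^t\1_{v\in P_{u-}}\,d(X^v_u-\bar X^v_u)\Big| .
$$
By the Burkholder--Davis--Gundy inequality, its mean is at most $C\,\E[(\int_{\tau_1}^{\tau_2}(h^v_u)^2du)^{1/2}]$.

We add these contributions and use $\int h^v\,du\le(T\int(h^v)^2du)^{1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:strong}}\label{sec:proof_strong}

We follow the synchronous coupling method \cite{Szn}, with a localization of the population size.
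Let $D^i$ be associated with $(Z^i,\bar Z^i)$, and set
\begin{gather*}
 \bar D:=\frac1n\sum_{i=1}^nD^i,\qquad
 \zeta^{i,v}_u:=\1_{v\in\bar K^i_u}\big|c(u,\bar X^{i,v},\bar\mu^n)-c(u,\bar X^{i,v},\mu)\big|,\\
 \zeta_n^2:=\E\Big[\int_0^T\sum_v(\zeta^{1,v}_u)^2du\Big].
\end{gather*}

\textit{Step 1.}
Let $\tau:=\inf\{t:\<\bar\mu^n,N_t\>>2\<\mu,N_T\>\}$, with $\inf\emptyset=\infty$, and $\phi(t):=\E[\bar D_{t\wedge\tau}]$.
The function $\phi$ is finite by \eqref{eq:D} and Lemma \ref{lem:moment}.
Since $\Wc_u(\mu^n,\bar\mu^n)\le\bar D_u$, we have
$$
 h^{i,v}_u\le C\big(\delta^{i,v}_u+\1_{v\in P^i_u}\bar D_u\big)+\zeta^{i,v}_u .
$$
At most $2n\<\mu,N_T\>$ couples $(i,v)$ are paired at some time strictly before $\tau$.
Moreover, the Cauchy--Schwarz inequality gives
$$
 \E\Big[\sum_v\Big(\int_0^T(\zeta^{i,v}_u)^2du\Big)^{1/2}\Big]\le\<\mu,N_T\>^{1/2}\zeta_n .
$$
We apply Lemma \ref{lem:compare} between $s\wedge\tau$ and $t\wedge\tau$ and average over $i$, to find
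$$
 \phi(t)-\phi(s)\le C\sqrt{t-s}\,\phi(t)+C\zeta_n,\qquad s\le t .
$$
Iterating over intervals on which $C\sqrt{t-s}\le1/2$, we obtain $\phi(T)\le C\zeta_n$.

By \eqref{eq:D} and Lemma \ref{lem:moment}(i), the conditional mean of $\bar D_T$ at time $\tau$ is at most $C(\<\bar\mu^n,N_\tau\>+\bar D_\tau)$ on $\{\tau\le T\}$.
On this event, $\<\bar\mu^n,N_\tau\>\le\<\bar\mu^n,N_T\>\le2\<\bar\mu^n-\mu,N_T\>$.
Therefore
\begin{equation}\label{eq:strong}
 \frac1n\sum_{i=1}^n\E[d_T(Z^i,\bar Z^i)]\le\E[\bar D_T]\le C\zeta_n+C\,\E\big|\<\bar\mu^n-\mu,N_T\>\big| .
\end{equation}

\textit{Step 2.}
By the law of large numbers, the last term in \eqref{eq:strong} tends to zero and $\bar\mu^n\to\mu$ weakly almost surely.
Under the assumption of (i), it follows that almost surely $c(u,x,\bar\mu^n)\to c(u,x,\mu)$ coordinatewise, for all $(u,x)$.
The convergence holds in norm, because the difference of the $p_\ell$ is at most $C_\ell\sup_n\<\bar\mu^n+\mu,N_T\>$.
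Since $c$ is bounded, $\zeta_n\to0$ by dominated convergence. This proves (i).

\textit{Step 3.}
Under the assumption of (ii), $\<\mu,N_T^2\><\infty$ and the last term in \eqref{eq:strong} is $O(n^{-1/2})$.
Let $\hat\mu^n$ be obtained from $\bar\mu^n$ by replacing $\bar Z^1$ with an independent copy $\hat Z$.
As $c$ is bounded and Lipschitz,
$$
 |c(u,x,\bar\mu^n)-c(u,x,\hat\mu^n)|^2\le C\big(N_T(\bar Z^1)+N_T(\hat Z)\big)/n,
$$
which contributes at most $C/n$ to $\zeta_n^2$.
For fixed $(u,x)$, the Efron--Stein inequality bounds the standard deviation of each coordinate of $c(u,x,\hat\mu^n)$ by $Cn^{-1/2}$ times its Lipschitz constant.
Minkowski's inequality and $\sum_\ell\ell C_\ell<\infty$ then give
$$
 \E|c(u,x,\hat\mu^n)-c(u,x,\mu)|^2\le C(1/n+\mathfrak b_n^2).
$$
Since $\hat\mu^n$ is independent of $\bar Z^1$, we conclude that $\zeta_n^2\le C(1/n+\mathfrak b_n^2)$. \qed

\section{Weak Formulation and Sharp Propagation of Chaos}\label{sec:weak}

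Assumption \ref{A:weak} is in force in this section, and $R$ is the constant of Lemma \ref{lem:moment}(ii).
We first write the relevant laws through their densities and prove well-posedness.
We then estimate systems in which some trees are frozen, and deduce the sharp rate.

\subsection{Change of Measure and Well-Posedness}

Attach to each particle a second coordinate $B^v$, which vanishes at time zero, is inherited at birth, and satisfies $dB^v_t=\beta(t,X^v,m)\,dt+dW^v_t$.
Then $dX^v=b^0dt+\sigma\,dB^v$.
Forgetting $B$ preserves $N_t$ and does not increase $\|\cdot\|_t$ or $\|\cdot\|_{\TV}$.
It is thus enough to prove the theorem for the enlarged trees, with coefficients which ignore $B$.
We keep the same notation for them.

Let $\Nc^{v,\ell}_t$ be the indicator that $v$ has been replaced by $\ell$ children by time $t$.
We may describe the dynamics by the drifts of the $B^v$ and the intensities of the $\Nc^{v,\ell}$.
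Indeed, the driving Brownian motions and Poisson measures can then be recovered on an extension of the space \cite[Section II.7]{IW}.
Let $\mu^0$ be the law of one tree when $\beta=0$ and $r_\ell=1$, and let $\Ec$ denote the stochastic exponential.

\begin{lemma}\label{lem:girsanov}
Let $I$ be finite, and let $\beta^{i,v}$ and $r^{i,v}_\ell>0$ be predictable processes on $\T^I$.
Assume that $\sum_\ell\ell^4q^0_\ell r^{i,v}_\ell\le\Lambda$, and that $|\beta^{i,v}|$, $r^{i,v}_\ell$ and $1/r^{i,v}_\ell$ are uniformly bounded as long as $\sum_iN^i_{t-}$ stays bounded.
Then there is exactly one law on $\T^I$, with independent initial states of law $m_0$, under which particle $(i,v)$ evolves with $(\beta^{i,v},r^{i,v}_\ell)$ in place of $(\beta,r_\ell)$.
Its density process with respect to $(\mu^0)^{\otimes I}$ is
\begin{equation}\label{eq:density}
 \Ec\Big(\sum_{i,v}\int_0^\cdot\1_{v\in K^i_{s-}}\Big[\beta^{i,v}_s\cdot dB^{i,v}_s+\sum_\ell(r^{i,v}_{\ell,s}-1)\big(d\Nc^{i,v,\ell}_s-q^0_\ell(s,X^{i,v})\,ds\big)\Big]\Big).
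\end{equation}
\end{lemma}

\begin{proof}
The reference system, with $\beta=0$ and $r_\ell=1$, is built from one branching time to the next.
It is pathwise unique because $b^0$ and $\sigma$ are Lipschitz.
Lemma \ref{lem:moment}, applied to the stopped construction, excludes explosion.

Let $\tau_j$ be the first time at which $\sum_iN^i>j$.
Up to $\tau_j$, the local martingale in \eqref{eq:density} has a bounded predictable bracket and bounded jumps, larger than $-1$.
Its stopped exponential is therefore a positive martingale.
By Girsanov's theorem \cite[Section III.3]{JS}, the corresponding measure gives the required dynamics up to $\tau_j$ and the reference dynamics afterwards.
Under this measure, $\{\tau_j\le T\}$ has probability $O(1/j)$ by Lemma \ref{lem:moment}.
Hence \eqref{eq:density} has mean one, which gives existence.

Conversely, from any solution, the opposite change of measure on $[0,\tau_j]$ produces the reference system up to $\tau_j$, whose law is unique.
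So the law of the solution is given by \eqref{eq:density} on $\{\tau_j>T\}$, and we let $j\to\infty$.
\end{proof}

In particular, the $n$-interacting branching diffusion exists and is unique in law.

\paragraph{Reduction to global bounds}
Let $\chi:\R_+\to[0,1]$ be smooth, equal to $1$ on $[0,R]$ and to $0$ on $[R+1,\infty)$.
Replace $\beta$ and $r_\ell$ by
$$
 \chi(\<m,N_t\>)\,\beta\qquad\text{and}\qquad1+\chi(\<m,N_t\>)(r_\ell-1).
$$
The bound $\Lambda$ is preserved.
By the product rule, the new functions are regular on $\{\<m,N_t\>\le R+1\}$.
They are constant, with zero derivative, where $\<m,N_t\>\ge R+1$.
Cutting segments at this level shows that they are regular on $\Pc_1$.

By Lemma \ref{lem:moment}, a McKean--Vlasov solution for either set of coefficients has $\<\mu,N_T\>\le R$, so the two equations have the same solutions.
By \eqref{eq:density}, the laws of the two $n$-interacting systems agree on $\{\<\mu^n,N_T\>\le R\}$.
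The complement of this event lies in $\{A_T>R\}$, so these laws are within $C/n$ in total variation.
We may therefore assume from now on that, for a single constant $\kappa$,
\begin{center}
the components of $\beta(t,x,\cdot)$ and the $r_\ell(t,x,\cdot)$ are $(t,\kappa)$-regular on $\Pc_1$, and $r_\ell\ge1/\kappa$.
\end{center}
We record that a $(t,1)$-regular function $G$ satisfies
\begin{equation}\label{eq:taylor}
\begin{gathered}
 |G(m')-G(m)|\le\|m'-m\|_t,\\
 \big|G(m')-G(m)-\<m'-m,\delta G(m,\cdot)\>\big|\le\tfrac12\|m'-m\|_t^2 .
\end{gathered}
\end{equation}
It is also $(t',1)$-regular for $t'\ge t$, and $G^2$ is $(t,4)$-regular.

\paragraph{Densities between two environments}
Fix $\mu\in\Pc_1$.
To treat motion and branching together, we use a countable set of indices $a$ of two kinds.
For a label $v$ and a coordinate $j\le d$, set $\ell_a=0$ and
\begin{gather*}
 \lambda^a_t(z)=\1_{v\in K_{t-}(z)},\qquad dM^a_t=\lambda^a_t\big(dB^v_t-\beta(t,x^v,\mu)\,dt\big)_j,\\
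 \theta^a_t(z,m)=\beta_j(t,x^v,m)-\beta_j(t,x^v,\mu).
\end{gather*}
For a label $v$ and a number of children $\ell$, set $\ell_a=\ell$ and
\begin{gather*}
 \lambda^a_t(z)=\1_{v\in K_{t-}(z)}\,q_\ell(t,x^v,\mu),\qquad dM^a_t=d\Nc^{v,\ell}_t-\lambda^a_t\,dt,\\
 \theta^a_t(z,m)=\frac{r_\ell(t,x^v,m)}{r_\ell(t,x^v,\mu)}-1 .
\end{gather*}
In both cases we put $\theta^a_t=0$ if $v\notin K_{t-}(z)$.
Each $\theta^a_t(z,\cdot)$ is $(t,C)$-regular and vanishes at $\mu$.
For indices of the second kind, $1+\theta^a\in[\kappa^{-2},\kappa^2]$.
Moreover,
\begin{equation}\label{eq:lambda}
\begin{gathered}
 \sum_a\lambda^a_t(z)\big(N_t(z)+\ell_a\big)^p\le CN_t(z)^{p+1},\qquad p=0,1,2,\\
 \Theta_t(z,m):=\sum_a\lambda^a_t(z)\,\theta^a_t(z,m)^2\le CN_t(z)\big(\|m-\mu\|_t^2\wedge1\big).
\end{gathered}
\end{equation}

Let $\Q$ be a law given by Lemma \ref{lem:girsanov} under which the trees $(Z^i)_{i\in S}$ evolve in the environment $\mu$.
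The corresponding $M^{i,a}$ are orthogonal $\Q$-martingales, with predictable brackets $\int\lambda^a_s(Z^i)\,ds$.
Let $\P$ be obtained by switching these trees to an environment $m$, which may be a non-anticipative function of all the trees, without changing the coefficients of the others.
By \eqref{eq:density}, the density process of $\P$ with respect to $\Q$ is
\begin{equation}\label{eq:L}
 L=\Ec(U),\qquad U_t=\sum_{i\in S}\sum_a\int_0^t\theta^a_s(Z^i,m_{s-})\,dM^{i,a}_s .
\end{equation}
Since $m_{s-}=m_s$ outside a countable set of times, we drop the left limits in Lebesgue integrals.
Under $\P$, the process $\log L$ is a square integrable martingale plus a drift.
Index $a$ contributes to this drift $\lambda^a(\theta^a)^2/2$ or $\lambda^a[(1+\theta^a)\log(1+\theta^a)-\theta^a]$, according to its kind.
Both are at most $\lambda^a(\theta^a)^2$, so that
\begin{equation}\label{eq:entropy}
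 H_t(\P\,|\,\Q)\le\sum_{i\in S}\E^{\P}\Big[\int_0^t\Theta_s(Z^i,m)\,ds\Big].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
It remains to treat the McKean--Vlasov equation.
We use a weighted form of the fixed point argument of Lacker \cite{Lac18}.
Let $\Gamma(m)$ be the law of a tree in the deterministic environment $m$, so that $\<\Gamma(m),N_T^4\>\le C$.
The squared Hellinger distance is bounded by the relative entropy, so the Cauchy--Schwarz inequality gives
$$
 \|\nu-\nu'\|_t^2\le2\<\nu+\nu',N_t^2\>\,H_t(\nu\,|\,\nu').
$$
With \eqref{eq:lambda} and \eqref{eq:entropy}, we get for all $m,\mu\in\Pc_1$
$$
 \|\Gamma(m)-\Gamma(\mu)\|_t^2\le C\int_0^t\|m-\mu\|_s^2\,ds .
$$
Hence some iterate of $\Gamma$ is a contraction of the complete space $(\Pc_1,\|\cdot\|_T)$, and $\Gamma$ has a unique fixed point.
\end{proof}

In the sequel $\mu$ is this fixed point.
We use freely that $\<\mu,N_T^4\>\le C$ and $\|\delta_z-\mu\|_t\le CN_t(z)$.

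\subsection{Systems with Frozen Trees}

Fix $n$.
Let $0\le k\le n$, $\bz=(z^1,\dots,z^k)\in\T^k$ and $I=\{k+1,\dots,n\}$.
On $\T^I$, with coordinates $(Z^j)_{j\in I}$, define the probability measures
$$
 \mu^n:=\frac1n\sum_{i\le k}\delta_{z^i}+\frac1n\sum_{j\in I}\delta_{Z^j},\qquad
 m^{\bz}:=\mu+\frac1n\sum_{i\le k}(\delta_{z^i}-\mu).
$$
For $J\subset I$, let $\P^{\bz,J}$ be the law under which the trees in $J$ evolve in the environment $\mu^n$, and those in $I\setminus J$ in the environment $\mu$.
We write
$$
 \P^\bz:=\P^{\bz,I}\qquad\text{and}\qquad\Pi:=\P^{\bz,\emptyset}=\mu^{\otimes I},
$$
and denote expectations accordingly.
The law $\P^\bz$ is exchangeable, and for $k=0$ it is the law of the $n$-interacting branching diffusion.
Lemma \ref{lem:moment} applies to all these laws.
\emph{No constant below depends on $n$, $k$, $\bz$ or $J$.}

Let $S=\{k+1,\dots,k+p\}\subset I$ be disjoint from $J$, and let $\bz\by$ be the concatenation of $\bz$ and $\by\in\T^p$.
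The density of $\P^{\bz,J}$ with respect to the product measure $\Pi$ involves $Z^S:=(Z^i)_{i\in S}$ only through its integrands.
Fixing $Z^S=\by$ in it gives the density of $\P^{\bz\by,J}$.
Thus
\begin{equation}\label{eq:disint}
 \P^{\bz,J}(d\by,d\omega)=\mu^{\otimes p}(d\by)\,\P^{\bz\by,J}(d\omega).
\end{equation}
Moreover, the restriction of $\P^{\bz\by,J}$ to $\Fc_t$ depends on $\by$ only through $\by_{t\wedge\cdot}$.

We start with independent trees.
Adding them one at a time is a device found in Chassagneux, Szpruch and Tse \cite{CST} and Jourdain and Tse \cite{JT}.

\begin{lemma}\label{lem:iid}
Let $G$ be $(t,1)$-regular, $p\le n-k$ and $\bY\sim\mu^{\otimes p}$. Then
$$
 \big|\E[G(m^{\bz\bY})]-G(m^\bz)\big|+\operatorname{Var}\big(G(m^{\bz\bY})\big)\le Cp/n^2 .
$$
\end{lemma}

\begin{proof}
Adding $Y^i$ changes the measure by $(\delta_{Y^i}-\mu)/n$.
In the expansion \eqref{eq:taylor}, the linear term has mean zero and the remainder has mean at most $C/n^2$.
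The variance bound is the Efron--Stein inequality.
\end{proof}

Next we transfer concentration from $\Pi$ to the interacting laws.
We use the entropy inequality
\begin{equation}\label{eq:DV}
 \E^\P[Y]\le H_t(\P\,|\,\Pi)+\log\E^\Pi[e^Y],
\end{equation}
valid for $\Fc_t$-measurable $Y\in L^1(\P)$.
In place of exponential moments, we use a self-normalized bound of Bercu and Touati \cite{BT}.
If $(\xi_j)$ are square integrable martingale differences with conditional variances $(s_j^2)$, then
\begin{equation}\label{eq:BT}
 \E\Big[\exp\Big(u\sum_j\xi_j-\frac{u^2}2\sum_j(\xi_j^2+s_j^2)\Big)\Big]\le1,\qquad u\in\R .
\end{equation}
This follows by successive conditioning from $e^{x-x^2/2}\le1+x+x^2/2$.

Call $F$ a \emph{$t$-fluctuation} of a family of trees if it is $\Fc_t$-measurable, bounded by $1$, centered when the trees are independent with law $\mu$, and if replacing one tree $y$ by $y'$ changes $F$ by at most $(N_t(y)+N_t(y'))/n$.

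\begin{lemma}\label{lem:transfer}
Let $\P=\P^{\bz,J}$ and $H_t=H_t(\P\,|\,\Pi)$.

\noindent $\mathrm{(i)}$ If $F$ is a $t$-fluctuation of $(Z^j)_{j\in I}$, then $\E^\P[F^2]\le C(1+H_t)/n$.

\noindent $\mathrm{(ii)}$ For $j\in I$ and $a$ in a countable set, let $F_{j,a}$ be an $\Fc_t$-measurable function which, for each fixed value of $Z^j$, is a $t$-fluctuation of the other trees.
Let $w_{j,a}\ge0$ be $\Fc_t$-measurable functions of $Z^j$ with $\sum_aw_{j,a}\le(N^j_t)^2$.
Then
$$
 \E^\P\Big[\sum_{j,a}w_{j,a}F_{j,a}^2\Big]\le C(1+H_t).
$$
\end{lemma}

\begin{proof}
Recall that $A_t=\frac1n\sum_{j\in I}(N^j_t)^2$.
Revealing the trees one by one under $\Pi$, we write $F=\sum_j\xi_j$ with martingale differences $|\xi_j|\le CN^j_t/n$.
On $\{A_t\le R\}$ we have $\sum_j(\xi_j^2+s_j^2)\le C/n$, so \eqref{eq:BT} gives $\E^\Pi[e^{uF}\1_{A_t\le R}]\le e^{Cu^2/n}$.
We integrate this in $u$ against a centered Gaussian law of variance $2c_0n$.
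For a small enough constant $c_0>0$, we obtain
\begin{equation}\label{eq:subgauss}
 \E^\Pi\big[e^{c_0nF^2}\1_{A_t\le R}\big]\le2 .
\end{equation}
Assertion (i) follows from \eqref{eq:DV} with $Y=c_0nF^2\1_{A_t\le R}$, because $\P(A_t>R)\le C/n$.

For (ii), let $Y:=\1_{A_t\le R}\sum_{j,a}\frac{w_{j,a}}{Rn}\,c_0nF_{j,a}^2$.
On $\{A_t\le R\}$ the weights $w_{j,a}/(Rn)$ have sum at most one.
By convexity,
$$
 e^Y\le1+\sum_{j,a}\frac{w_{j,a}}{Rn}\,e^{c_0nF_{j,a}^2}\1_{A_t\le R}.
$$
In the term $(j,a)$, we enlarge the indicator by removing tree $j$ from $A_t$, condition on $Z^j$, and apply \eqref{eq:subgauss} to the other trees.
This gives $\E^\Pi[e^Y]\le1+2\<\mu,N_T^2\>/R$, and so $\E^\P[Y]\le H_t+C$.
On $\{A_t>R\}$, the sum in (ii) is at most $nA_T\1_{A_T>R}$, whose mean is bounded by Lemma \ref{lem:moment}.
\end{proof}

We deduce a global entropy bound, in the manner of \cite{JW}.

\begin{lemma}\label{lem:global}
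For all $\bz$, $J$ and $t$,
$$
 H_t(\P^{\bz,J}\,|\,\Pi)\le C+C\sum_{j\in J}\E^{\bz,J}\Big[\int_0^t\Theta_s(Z^j,m^\bz)\,ds\Big].
$$
\end{lemma}

\begin{proof}
Denote the left-hand side by $H_t$. It is at most $Cn$ by \eqref{eq:entropy}.
Fix $s$ and set
$$
 F_{j,a}:=\theta^a_s(Z^j,\mu^n)-\E^\Pi\big[\theta^a_s(Z^j,\mu^n)\,\big|\,Z^j\big].
$$
By Lemma \ref{lem:iid}, the conditional expectation is within $C/n$ of $\theta^a_s(Z^j,m^{\bz Z^j})$.
The latter is within $CN^j_s/n$ of $\theta^a_s(Z^j,m^\bz)$.
Hence
$$
 \Theta_s(Z^j,\mu^n)\le3\Theta_s(Z^j,m^\bz)+3\sum_a\lambda^a_s(Z^j)F_{j,a}^2+C(N^j_s)^3/n^2 .
$$
Up to constant factors, $F_{j,a}$ and $w_{j,a}=\lambda^a_s(Z^j)$ satisfy the conditions of Lemma \ref{lem:transfer}(ii).
So \eqref{eq:entropy} yields
$$
 H_t\le3\sum_{j\in J}\E^{\bz,J}\Big[\int_0^t\Theta_s(Z^j,m^\bz)\,ds\Big]+C\int_0^t(1+H_s)\,ds,
$$
and Gr\"onwall's lemma concludes.
\end{proof}

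\subsection{Response to the Frozen Trees}

We measure the frozen trees by their direct effect on a typical tree:
$$
 \eta(\bz)^2:=\int_\T\int_0^T\Theta_s(y,m^\bz)\,ds\,\mu(dy),\qquad\eps(\bz):=\frac1n+\eta(\bz).
$$
This quantity retains the cancellations between the $z^i$.
We shall see that it is of order $\sqrt k/n$ for independent trees, whereas $\|m^\bz-\mu\|_T$ is typically of order $k/n$.
By \eqref{eq:lambda}, $\eta$ is bounded.
Since $\|m^{\bz y}-m^\bz\|_T\le CN_T(y)/n$, Minkowski's inequality gives
\begin{equation}\label{eq:eps}
 \eps(\bz y)\le\eps(\bz)+CN_T(y)/n\le CN_T(y)\,\eps(\bz),\qquad y\in\T,\ k<n .
\end{equation}

\begin{proposition}\label{prop:response}
For every $0\le k\le n$, every $\bz\in\T^k$ and every $(T,1)$-regular $G$,
$$
 \big|\E^\bz[G(\mu^n)]-G(m^\bz)\big|\le C\eps(\bz).
$$
\end{proposition}

The proof needs two lemmas.
The first reduces nonlinear functionals to the law of a single tree.
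For $k<n$, let
$$
 \Delta_t(\bz):=\big\|\P^\bz\circ(Z^{k+1})^{-1}-\mu\big\|_t .
$$

\begin{lemma}\label{lem:bias}
If $k<n$ and $G$ is $(t,1)$-regular, then $|\E^\bz[G(\mu^n)]-G(m^\bz)|\le C(\eps(\bz)+\Delta_t(\bz))$.
\end{lemma}

\begin{proof}
Let $H_t=H_t(\P^\bz\,|\,\Pi)$.
The function $\int_0^t\Theta_s(\cdot,m^\bz)\,ds$ is $\Fc_t$-measurable and bounded by $CN_t$.
So Lemma \ref{lem:global} and exchangeability give
\begin{equation}\label{eq:Hz}
 \frac{1+H_t}n\le C\Big(\frac1n+\eta(\bz)^2+\Delta_t(\bz)\Big)\le C\big(\eps(\bz)+\Delta_t(\bz)\big).
\end{equation}
Let $\nu_j:=m^\bz+\frac1n\sum_{k<i\le j}(\delta_{Z^i}-\mu)$, so that $\nu_k=m^\bz$ and $\nu_n=\mu^n$.
Set $g(m,y):=\delta G(m,y)-\<\mu,\delta G(m,\cdot)\>$.
By \eqref{eq:taylor},
\begin{equation}\label{eq:telescope}
 \Big|G(\mu^n)-G(m^\bz)-\frac1n\sum_{j\in I}g(\nu_{j-1},Z^j)\Big|\le\frac{CA_t}n .
\end{equation}
For $y\in\T$, we decompose
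$$
 g(\nu_{j-1},y)=\bar g_j(y)+N_t(y)F_j(y),\qquad\bar g_j(y):=\E^\Pi[g(\nu_{j-1},y)].
$$
The function $\bar g_j$ is deterministic, $\Fc_t$-measurable, $\mu$-centered and bounded by $CN_t$.
Hence
\begin{equation}\label{eq:gbar}
 |\E^\bz[\bar g_j(Z^j)]|\le C\Delta_t(\bz).
\end{equation}
By Definition \ref{def:reg}, $F_j(y)/C$ is, for each $y$, a $t$-fluctuation which depends only on $(Z^i)_{i<j}$.
Under $\Pi$, the variables $\xi_j:=N^j_tF_j(Z^j)$ are martingale differences, with conditional variances
$$
 s_j^2=\int_\T N_t(y)^2F_j(y)^2\,\mu(dy).
$$
We combine \eqref{eq:DV} with \eqref{eq:BT} for $u=\pm1$, and obtain
$$
 \Big|\E^\bz\Big[\sum_j\xi_j\Big]\Big|\le H_t+\frac12\E^\bz\Big[\sum_j\xi_j^2\Big]+\frac12\E^\bz\Big[\sum_js_j^2\Big]\le C(1+H_t).
$$
Here $\sum_j\xi_j^2$ is estimated by Lemma \ref{lem:transfer}(ii), and $\sum_js_j^2$ by Lemma \ref{lem:transfer}(i) applied for each $j$ and $y$.
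The result follows from this bound and \eqref{eq:Hz}--\eqref{eq:gbar}.
\end{proof}

The second lemma expands the density of a partial change of measure.
Let $S=\{k+1,\dots,k+p\}\subset I$ and $\Q:=\P^{\bz,I\setminus S}$.
The density process of $\P^\bz$ with respect to $\Q$ is $L=\Ec(U)$, given by \eqref{eq:L} with $m=\mu^n$.

\begin{lemma}\label{lem:expansion}
We have
\begin{align}
 \E^\Q\Big[\big|\E^\Q[U_t\,|\,Z^S]\big|^2\Big]&=\int_{\T^S}\int_0^t\sum_{i\in S}\sum_a\lambda^a_s(y^i)\,\big|\E^{\bz\by}[\theta^a_s(y^i,\mu^n)]\big|^2ds\,\mu^{\otimes p}(d\by),\label{eq:first}\\
 \E^\Q|L_t-1-U_t|&\le C\sum_{i\in S}\E^\Q\Big[\int_0^t\Theta_s(Z^i,\mu^n)\,ds\Big].\label{eq:second}
\end{align}
If $p=1$, then, writing $Z=Z^{k+1}$ and $N=N^{k+1}$,
\begin{equation}\label{eq:weighted}
 \E^\Q\big[N_t\,|L_t-1-U_t|\big]\le C\,\E^\Q\Big[\int_0^t\sum_a\lambda^a_s(Z)(N_s+\ell_a)\,\theta^a_s(Z,\mu^n)^2ds\Big].
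\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1.}
For $i\in S$, the processes $M^{i,a}$ and $\lambda^a(Z^i)$ are functions of $Z^S$.
By \eqref{eq:disint} and the observation following it, conditioning on $Z^S$ preserves $\Fc_s$-measurability.
Hence, for a finite family of bounded elementary predictable processes $h^{i,a}$,
$$
 \E^\Q\Big[\sum_{i,a}\int_0^th^{i,a}_s\,dM^{i,a}_s\,\Big|\,Z^S\Big]=\sum_{i,a}\int_0^t\E^\Q[h^{i,a}_s\,|\,Z^S]\,dM^{i,a}_s .
$$
By It\^o's isometry, the second moment of the left-hand side equals
$$
 \E^\Q\Big[\int_0^t\sum_{i,a}\lambda^a_s(Z^i)\,\big|\E^\Q[h^{i,a}_s\,|\,Z^S]\big|^2ds\Big].
$$
By Jensen's inequality, both quantities are continuous in $h$ for the $L^2$ norm of the stochastic integral.
Their equality thus extends to the integrand of $U$, and \eqref{eq:disint} gives \eqref{eq:first}.

\textit{Step 2.}
Let $\psi(x):=x-1-\log x\ge0$, and let $U^c$ be the continuous martingale part of $U$.
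We have $\log L=U-V$, where
$$
 V_t:=\frac12\<U^c\>_t+\sum_{s\le t}\psi(1+U_s-U_{s-}).
$$
The process $V$ is nondecreasing, and its compensator has a density bounded by $C\sum_{i\in S}\Theta_s(Z^i,\mu^n)$.
Since $L-1-U=\psi(L)-V$, we have
$$
 |L-1-U|\le\rho:=\psi(L)+V=(L-1-U)+2V .
$$
As $L-1-U$ is a centered $\Q$-martingale, $\E^\Q[\rho_t]=2\E^\Q[V_t]$. This proves \eqref{eq:second}.

\textit{Step 3.}
Observe that $\psi(xy)=\psi(x)+\psi(y)+(x-1)(y-1)$.
Also, $(x-1)^2\le C\psi(x)$ for $x\le2$, and $x-1\le C\psi(x)$ for $x>2$.
It follows that
$$
 \psi(xy)\le C\psi(x)+C(y-1)^2,\qquad x>0,\ y\in[\kappa^{-2},\kappa^2].
$$
Let $p=1$.
At a branching of index $a$, the process $N$ increases by $\ell_a$ and $L$ is multiplied by $1+\theta^a_s$, so that $\rho_s\le C\rho_{s-}+C(\theta^a_s)^2$.
By \eqref{eq:lambda} and Assumption \ref{A:weak}(iii), the drift of $d(N_s\rho_s)=N_{s-}\,d\rho_s+\rho_s\,dN_s$ is then at most
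$$
 CN_s\Theta_s+C\sum_a\lambda^a_s\ell_a\big(\rho_s+(\theta^a_s)^2\big)\le C_1N_s\rho_s+C\sum_a\lambda^a_s(N_s+\ell_a)(\theta^a_s)^2 .
$$
We obtain \eqref{eq:weighted} by applying localization and Fatou's lemma to the nonnegative process $e^{-C_1t}N_t\rho_t$, which starts from zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:response}]
Define
$$
 \phi(t):=1+\sup\frac{|\E^\bz[G(\mu^n)]-G(m^\bz)|}{\eps(\bz)},
$$
where the supremum is over all $0\le k\le n$, all $\bz\in\T^k$ and all $(t,1)$-regular $G$.
The function $\phi$ is nondecreasing and bounded by $1+2n$.
The ratio vanishes for $k=n$, so we fix $\bz\in\T^k$ with $k<n$.

\textit{Step 1.}
We freeze one more tree $y$.
By \eqref{eq:eps}, every $(s,1)$-regular $G$ satisfies
$$
 |\E^{\bz y}[G(\mu^n)]-G(m^\bz)|\le\phi(s)\,\eps(\bz y)+CN_T(y)/n\le C\phi(s)N_T(y)\,\eps(\bz).
$$
We apply this to $\theta^a_s(y,\cdot)$ and to its square, which are both $(s,C)$-regular:
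\begin{equation}\label{eq:onemore}
 \big|\E^{\bz y}[\theta^a_s(y,\mu^n)^j]\big|\le C|\theta^a_s(y,m^\bz)|+C\phi(s)N_T(y)\,\eps(\bz),\qquad j=1,2 .
\end{equation}
Let $\Xi^a_s(y)$ denote the right-hand side.
By \eqref{eq:lambda}, the definition of $\eta$ and $\<\mu,N_T^3\>\le C$,
\begin{equation}\label{eq:Xi}
 \Sigma_t^2:=\int_\T\int_0^t\sum_a\lambda^a_s(y)\,\Xi^a_s(y)^2\,ds\,\mu(dy)\le C\eps(\bz)^2\Big(1+\int_0^t\phi(s)^2ds\Big).
\end{equation}

\textit{Step 2.}
We use Lemma \ref{lem:expansion} with $p=1$.
Let $f$ be $\Fc_t$-measurable with $|f|\le N_t$.
Since $Z=Z^{k+1}$ has law $\mu$ under $\Q$,
$$
 \E^\bz[f(Z)]-\<\mu,f\>=\E^\Q\big[f(Z)\,\E^\Q[U_t\,|\,Z]\big]+\E^\Q\big[f(Z)(L_t-1-U_t)\big].
$$
By the Cauchy--Schwarz inequality, \eqref{eq:first} and \eqref{eq:onemore} with $j=1$, the first term is at most $C\Sigma_t$ in absolute value.
By \eqref{eq:weighted}, \eqref{eq:disint} and \eqref{eq:onemore} with $j=2$, the second is bounded in absolute value by
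$$
 C\int_\T\int_0^t\sum_a\lambda^a_s(y)\big(N_s(y)+\ell_a\big)\,\Xi^a_s(y)\,ds\,\mu(dy)\le C\Sigma_t,
$$
where we used the Cauchy--Schwarz inequality and \eqref{eq:lambda}.
Therefore $\Delta_t(\bz)\le C\Sigma_t$.

\textit{Step 3.}
We insert this bound and \eqref{eq:Xi} in Lemma \ref{lem:bias}, divide by $\eps(\bz)$ and take the supremum.
This gives
$$
 \phi(t)^2\le C\Big(1+\int_0^t\phi(s)^2ds\Big).
$$
By Gr\"onwall's lemma, $\phi(T)\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Assertion (i) has been proved.
Assertion (iii) is Proposition \ref{prop:response} with no frozen tree, for which $m^\bz=\mu$ and $\eps(\bz)=1/n$.

For (ii), we apply Lemma \ref{lem:expansion} with no frozen tree and $S=\{1,\dots,k\}$.
Under $\Q$, the family $Z^S$ has law $\mu^{\otimes k}$.
The density of $\Lc(Z^1,\dots,Z^k)$ with respect to $\mu^{\otimes k}$ is thus $\E^\Q[L_T\,|\,Z^S]$, and
\begin{equation}\label{eq:split}
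 \big\|\Lc(Z^1,\dots,Z^k)-\mu^{\otimes k}\big\|_{\TV}\le\E^\Q\big|\E^\Q[U_T\,|\,Z^S]\big|+\E^\Q|L_T-1-U_T| .
\end{equation}

\textit{Step 1.}
We bound the first term.
Let $\bY\sim\mu^{\otimes k}$, and let $\bY^{-i}$ be this family without $Y^i$.
The quantities $m^\by$ and $\eps(\by)$ are symmetric in $\by$.
So Proposition \ref{prop:response} and \eqref{eq:eps} give
\begin{align*}
 \big|\E^{\bY}[\theta^a_s(Y^i,\mu^n)]\big|&\le|\theta^a_s(Y^i,m^{\bY})|+C\eps(\bY)\\
 &\le|\theta^a_s(Y^i,m^{\bY^{-i}})|+CN_T(Y^i)\,\eps(\bY^{-i}).
\end{align*}
We insert this in \eqref{eq:first} and integrate first over $Y^i$, which is independent of $\bY^{-i}$.
By the definition of $\eta$,
$$
 \E^\Q\Big[\big|\E^\Q[U_T\,|\,Z^S]\big|^2\Big]\le C\sum_{i=1}^k\E\big[\eps(\bY^{-i})^2\big].
$$
Since $\theta^a_s(y,\mu)=0$, Lemma \ref{lem:iid} gives $\E[\theta^a_s(y,m^{\bY^{-i}})^2]\le Ck/n^2$ for all $(a,s,y)$.
Hence $\E[\eps(\bY^{-i})^2]\le Ck/n^2$, and the first term in \eqref{eq:split} is at most $Ck/n$.

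\textit{Step 2.}
By \eqref{eq:second} and symmetry, the second term is at most $Ck/n$ once we show that
\begin{equation}\label{eq:last}
 \E^\Q[\Theta_s(Z^1,\mu^n)]\le C/n,\qquad s\in[0,T].
\end{equation}
We freeze only the first tree.
By \eqref{eq:disint}, given $Z^1=y$, the other trees have law $\P^{y,J}$, with $I=\{2,\dots,n\}$ and $J=\{k+1,\dots,n\}$.
As $\|m^y-\mu\|_T\le CN_T(y)/n$, Lemma \ref{lem:global} and \eqref{eq:lambda} give
$$
 H_T(\P^{y,J}\,|\,\Pi)\le C+CN_T(y)^2/n\le CN_T(y)^2 .
$$
By Lemma \ref{lem:iid}, $|\E^\Pi[\theta^a_s(y,\mu^n)]|\le CN_T(y)/n$.
After subtracting this mean, $\theta^a_s(y,\mu^n)$ is a constant multiple of an $s$-fluctuation.
Lemma \ref{lem:transfer}(i) then yields
$$
 \E^{y,J}[\theta^a_s(y,\mu^n)^2]\le CN_T(y)^2/n .
$$
We multiply by $\lambda^a_s(y)$, sum over $a$ and integrate against $\mu(dy)$ to obtain \eqref{eq:last}. \qed

\appendix
\section{Optimality of the Rates}\label{sec:app}

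\begin{proof}[Proof of Proposition \ref{prop:lower}]
Take $d=T=1$, $b^0=0$, $\sigma=1$, and binary branching at a constant rate.
The initial particles are labelled $1,\dots,\#K_0$, with $\#K_0\ge1$.
They all start from one point, which is uniform on $\{-1,1\}$ and independent of $\#K_0$.
For a function $f$ with $f(0)=0$, let
$$
 b(t,x,m)=f(s(m)),\qquad s(m):=\int_\T\sum_{v\in K_0(z)}\operatorname{sgn}(x^v_0)\,m(dz).
$$
The drift is determined at time zero, so both systems are well posed.
We have $s(\mu)=0$, and $S_n:=s(\mu^n)$ is the mean of $n$ independent copies of $\pm\#K_0$.

Let $Y_i$ be the displacement over $[0,1]$ along the line formed by particle $1$ and its successive first children in $Z^i$.
Then $Y_i=f(S_n)+g_i$, where the $g_i$ are independent standard Gaussian variables, independent of $S_n$.
Under $\mu^{\otimes k}$, the same displacements are independent standard Gaussian variables.

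(i) Take $\#K_0=1$ and $f(s)=s$. Assumption \ref{A:weak} holds.
Since $\cos u\le e^{-u^2/2}$ on $[0,1]$,
$$
 \E\Big[\cos\Big(k^{-1/2}\sum_{i\le k}Y_i\Big)\Big]=e^{-1/2}\cos^n(\sqrt k/n)\le e^{-1/2}e^{-k/(2n)} .
$$
The same test function has mean $e^{-1/2}$ under $\mu^{\otimes k}$.
The distance is thus at least $e^{-1/2}(1-e^{-k/(2n)})\ge k/(5n)$.

(ii) Take $\#K_0=1$ and $f(s)=|s|^{1+\alpha}$.
Whenever $0\le f(S_n)\le2$, we have
\begin{equation}\label{eq:sin}
 \|\Lc(Z^1)-\mu\|_{\TV}\ge\E[\sin Y_1]=e^{-1/2}\,\E[\sin f(S_n)]\ge\tfrac14\,\E[f(S_n)].
\end{equation}
By Khintchine's inequality, $\E[f(S_n)]$ is at least a positive multiple of $n^{-(1+\alpha)/2}$.

(iii) Let $\#K_0$ be integrable with infinite variance, and take $f=1-\cos$.
With $u_n:=1-\E[\cos(\#K_0/n)]$, we have for large $n$
$$
 \E[f(S_n)]=1-(1-u_n)^n\ge\tfrac12\min(1,nu_n).
$$
Fatou's lemma gives $n^2u_n\to\infty$, and we conclude by \eqref{eq:sin}.
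\end{proof}

\begin{remark}
Keep this model with $\#K_0=1$.
For $f=\sin$, Assumption \ref{A:lip} holds, $\mathfrak b_n=0$ and $d_T(Z^i,\bar Z^i)\ge|\sin S_n|$, provided that $\operatorname{sgn}$ is replaced by a bounded Lipschitz function with the same values at $\pm1$.
So the term $n^{-1/2}$ in Theorem \ref{thm:strong} is optimal.

Now take either $b=0$ and $\sigma=2+\sin s(m)$, or $b=\sin s(m)$ and $\sigma=0$.
For odd $n$ we have $S_n\ne0$, so $\Lc(Z^1)$ and $\mu$ are mutually singular.
Hence the restrictions on $\sigma$ and on the direction of the drift in Assumption \ref{A:weak}(i) cannot be removed from Theorem \ref{thm:main}(ii).
\end{remark}

\end{document}
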